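\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Sharp regularity of H\"older asymptotically optimally doubling measures in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the doubling ratios of a measure on $\RR^n$ approach those of $(n-1)$-dimensional Lebesgue measure at the rate $r^\alpha$. For $n=4$, Lewis parametrized the support near a nonflat point by the Kowalski--Preiss cone, in the class $C^{1,\beta}$ for some $\beta>0$. We obtain such a parametrization in every dimension, and we find its regularity: it is of class $C^{1+\alpha/2}$ whenever $\alpha$ is not an even integer. This exponent is best possible for $\alpha<4$. The nonflat points form an $(n-4)$-dimensional manifold of class $C^{1+\gamma}$ for every $\gamma<\alpha$.
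\end{abstract}

\noindent AMS Subject Classification: 28A75, 49Q15

\section{Introduction}

This paper concerns the shape of the support of a measure whose small balls grow almost exactly as they do in a hyperplane. Such a support can be singular. Kowalski and Preiss \cite{KP} showed that, for $n\ge4$, surface measure on the cone
\[
\cC=\{x\in\RR^n:p(x)=0\},\qquad p(x)=x_1^2+x_2^2+x_3^2-x_4^2,
\]
gives mass $\omega_{n-1}r^{n-1}$ to every ball of radius $r$ centered on $\cC$. Up to rigid motions, the only other measure with this property is surface measure on a hyperplane. When the property holds up to a H\"older error, the support is known to be $C^{1,\beta}$ near its flat points \cite{DKT,PTT}, and Lewis \cite{Lew} described it near its nonflat points in $\RR^4$. He left the dimensions $n\ge5$ open. We treat all dimensions, and we determine how smooth the support is.

We first fix the terminology. Throughout, $m=n-1\ge1$ and balls are closed. If $k$ is an integer and $0<\delta<1$, then $C^{k+\delta}$ means $C^{k,\delta}$.

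\begin{definition}\label{def:doubling}
Let $\alpha>0$, let $\mu$ be a nonzero Radon measure on $\RR^n$, and put $\Sigma=\supp\mu$. We call $\mu$ \emph{$(\alpha,m)$-H\"older asymptotically optimally doubling} if each compact $K\subset\Sigma$ has constants $C_K,r_K>0$ with
\[
\left|\frac{\mu(B(x,\tau r))}{\mu(B(x,r))}-\tau^m\right|\le C_Kr^\alpha\qquad(x\in K,\ 0<r\le r_K,\ \tfrac12\le\tau\le1).
\]
We call $\mu$ \emph{$(\alpha,m)$-H\"older asymptotically uniform} if it satisfies the stronger condition $|\mu(B(x,r))/(\omega_mr^m)-1|\le C_Kr^\alpha$.
\end{definition}

A \emph{KP cone} is the image of $\cC$ under a rigid motion. Its \emph{spine} is the image of $\Lambda=\{x_1=\dots=x_4=0\}$. Hyperplanes have empty spine. Closed sets are said to converge when their distance functions converge locally uniformly. We write $E_{x,r}=(E-x)/r$, and we call any limit of $E_{x,r_i}$ with $r_i\to0$ a \emph{blow-up} of $E$ at $x$. A point of $\Sigma$ is \emph{flat} if all blow-ups there are hyperplanes. The set of nonflat points is denoted by $S$.

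The earlier results are the following.

\begin{theorem}[\cite{DKT,PTT}]
For each $\alpha>0$ there is $\beta>0$ such that the support of an $(\alpha,m)$-H\"older asymptotically optimally doubling measure is a $C^{1,\beta}$ hypersurface near each of its flat points.
\end{theorem}

\begin{theorem}[\cite{Lew}]\label{thm:lewis}
For each $\alpha>0$ there is $\beta>0$ such that, near each nonflat point, the support of an $(\alpha,3)$-H\"older asymptotically uniform measure on $\RR^4$ is the image of $\cC$ under a $C^{1,\beta}$ diffeomorphism.
\end{theorem}

In both theorems $\beta$ is small and is not identified. Doubling measures are handled there by reduction to uniform ones, which replaces $\alpha$ by $\alpha/(1+\alpha)$. For $n\ge5$, Badger and Lewis \cite{BL} bounded the dimension of $S$ by $n-4$. Dimension bounds in higher codimension are due to Nimer \cite{Nim2}, and anisotropic versions are due to Tejeda \cite{Tej}. As far as we know, no parametrization near a nonflat point was available for $n\ge5$. Our main result is the following.

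\begin{theorem}\label{thm:main}
Let $n\ge2$ and suppose that $\alpha>0$ is not an even integer. Let $\mu$ be an $(\alpha,n-1)$-H\"older asymptotically optimally doubling measure on $\RR^n$, and let $x\in\Sigma$. Then $\Sigma$ has a unique blow-up $M$ at $x$, which is a hyperplane or a rotation of $\cC$. There are neighborhoods $U$ of $0$ and $U'$ of $x$, and a diffeomorphism $\varphi:U\to U'$ of class $C^{1+\alpha/2}$, such that
\[
\varphi(M\cap U)=\Sigma\cap U',\qquad\varphi(0)=x,\qquad D\varphi(0)=\Id.
\]
\end{theorem}

When $\alpha$ is an even integer, the theorem applies with any slightly smaller exponent. The set of nonflat points is smoother than the theorem suggests.

\begin{theorem}\label{thm:S}
For every $\alpha>0$, the set $S$ of such a measure is empty or is a closed $(n-4)$-dimensional submanifold, of class $C^{1+\gamma}$ for every $\gamma<\alpha$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
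Let $n\ge4$ and $0<\alpha<4$. There is an $(\alpha,n-1)$-H\"older asymptotically optimally doubling measure with the following property. The origin is nonflat, and it is a limit of flat points near which $\Sigma$ is not a $C^{1+\beta'}$ hypersurface for any $\beta'>\alpha/2$. If $\alpha=2$, then $\Sigma$ is not $C^{1,1}$ near these points. If $\alpha<2$, the measure is $(\alpha,n-1)$-H\"older asymptotically uniform.
\end{theorem}

So for $n\ge4$ and $0<\beta\le1$, a local $C^{1,\beta}$ parametrization exists for every measure in Definition~\ref{def:doubling} if and only if $\beta\le\alpha/2$ and $(\alpha,\beta)\ne(2,1)$. We do not claim that Theorem~\ref{thm:main} is optimal for $\alpha\ge4$, and we do not treat higher codimension.

Like \cite{KP,Pre,KiP}, we extract equations for $\Sigma$ from radial averages of $\mu$. Near $S$ we use the device from \cite{DKT,Lew} of applying information from a radius $R$ at a radius $R^{1+\delta}$, and we combine it with Weierstrass preparation. Away from $S$ that device loses too much, and we use an improvement of flatness argument in the manner of De Giorgi and Campanato. The main new point is Lemma~\ref{lem:analytic}. It shows that the normalized height of $\Sigma$ over a curved reference surface has a real-analytic limit, even though the density of $\mu$ is unknown.

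Section 2 collects facts about sets, and Section 3 treats the blow-ups of $\mu$. Section 4 constructs a chart that straightens $S$ and proves Theorem~\ref{thm:S}. Section 5 contains the estimates away from $S$. Theorem~\ref{thm:main} is proved in Section 6 and Theorem~\ref{thm:sharp} in Section 7. A lemma on the heat operator is deferred to the appendix.

\section{The Geometry of Sets Close to Planes, Cones and Graphs}

We write $x=(x',x_n)\in\RR^m\times\RR$. If $n\ge4$, we also write $\xi(x)=(x_1,x_2,x_3)$, and $\hat x\in\RR^m$ denotes $x$ with its fourth coordinate deleted. We use Whitney's extension theorem in the H\"older form of \cite[Chapter VI]{St}.

We say that $E$ is \emph{$\delta$-close} to a hyperplane $P\ni x$ in $B(x,r)$ if $E\cap B(x,r)$ lies within $\delta r$ of $P$ and $P\cap B(x,r)$ lies within $\delta r$ of $E$.

\begin{lemma}\label{lem:reif}
There is $\delta>0$ with the following property. Let $E\ni0$ be closed and $\delta$-close to a hyperplane $P(x,r)$ in $B(x,r)$, for all $x\in E\cap B(0,10)$ and $r\le10$. Then every point of $E\cap B(0,\frac12)$ is joined to $0$ by a path in $E\cap B(0,1)$. If $P(0,10)=\{x_n=0\}$, then every $w\in\RR^m$ with $|w|\le\frac12$ equals $y'$ for some $y\in E\cap B(0,1)$.
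\end{lemma}

\begin{proof}
Put $P=P(0,10)$. Reifenberg's theorem \cite[Theorem 1.1]{DT} gives a homeomorphism $h$ of $\RR^n$ with $|h(x)-x|\le\frac1{20}$ such that $E$ and $h(P)$ agree in the open unit ball. The paths are images of segments in $P$. The last claim follows from Brouwer's theorem, applied to $v\mapsto h(v,0)'$ on $\{|v|\le\frac34\}$.
\end{proof}

\begin{lemma}\label{lem:holes}
Let $E\subset\RR^k$ be closed, with $0\in E$. If $\RR^k$ is a blow-up of $E$ at each point of $E$ near $0$, then $E$ contains a neighborhood of $0$.
\end{lemma}

\begin{proof}
Suppose that $z\notin E$ is near $0$. A point of $E$ nearest to $z$ is also near $0$, and all blow-ups there lie in a half-space.
\end{proof}

\begin{lemma}\label{lem:graph}
Let $\beta>0$ be a noninteger and let $E\subset\RR^n$ be closed, with $0\in E$. Suppose that for each $x\in E$ near $0$:
\begin{enumerate}
\item[(a)] some blow-up of $E$ at $x$ is a hyperplane;
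\item[(b)] there is a polynomial $\lambda_x$ of degree less than $1+\beta$, with coefficients bounded by $C$, such that $|y_n-\lambda_x(y'-x')|\le C|y-x|^{1+\beta}$ for all $y\in E$ near $0$.
\end{enumerate}
Here $C$ and the neighborhood do not depend on $x$. Then near $0$ the set $E$ is the graph of a $C^{1+\beta}$ function on a neighborhood of $0\in\RR^m$, and its Taylor polynomial at $x'$ is $\lambda_x(\cdot-x')$.
\end{lemma}

\begin{proof}
By (b), $\lambda_x(0)=x_n$, and $|y-x|\le C'|y'-x'|$ for $x,y\in E$ near $0$. So $E$ is locally a Lipschitz graph over a closed set $E'$. The hyperplanes in (a) therefore project onto $\RR^m$, and $E'$ contains a neighborhood of $0$ by Lemma~\ref{lem:holes}. The polynomial $\lambda_x(\cdot-x')-\lambda_y(\cdot-y')$ is $O(|x'-y'|^{1+\beta})$ on $B(x',|x'-y'|)$, so its derivatives of order $k$ are $O(|x'-y'|^{1+\beta-k})$ there. These are Whitney's conditions.
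\end{proof}

Let $\cT_N$ be the space of polynomials of degree at most $N$ that are affine in $x_4$. It is invariant under translations and dilations. If $T_0(\hat x)+x_4T_1(\hat x)$ vanishes on $\cC$, then $T_0\pm|\xi|T_1=0$, so $T_0=T_1=0$. In particular, the polynomials of degree at most $2$ that vanish on $\cC$ are the multiples of $p$. We put $\|q\|=\sup_{B(0,1)}|q|$.

\begin{lemma}\label{lem:norm}
Let $E$ be a closed set that is sufficiently close to $\cC$, depending on $N$.
\begin{enumerate}
\item[(1)] If $T\in\cT_N$, then $\|T\|\le C_N\sup_{E\cap B(0,1)}|T|$.
\item[(2)] Let $q_1,q_2$ be polynomials of degree at most $2$ and norm $1$, bounded by a small $\eta$ on $E\cap B(0,1)$. Then $\|q_1\pm q_2\|\le C\eta$ for one choice of sign. Moreover, $q_1$ approaches $\pm p$ as $\eta\to0$ and $E\to\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the remarks above and the compactness of the unit sphere of $\cT_N$. For (2), write $q_j=c_jp+T_j$ with $T_j\in\cT_2$ and $c_j$ bounded. By (1), $T_j$ is small, so $|c_j|$ is near $1$. Now apply (1) to $c_2q_1-c_1q_2\in\cT_2$.
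\end{proof}

\section{Gaussian Averages and Blow-ups of the Measure}

In Sections 3--6, $\mu$ is $(\alpha,m)$-H\"older asymptotically optimally doubling and $0\in\Sigma$. Constants may depend on $\mu$ and on the exponents that we fix, and $a\lesssim b$ means $a\le Cb$. We put $d(x)=\dist(x,S)\in[0,\infty]$.

Multiplying the doubling ratios over dyadic radii shows that
\[
\mu(B(y,r))=\Theta(y)\,\omega_mr^m\,(1+O(r^\alpha))\qquad(y\in\Sigma,\ r\le1),
\]
uniformly on compact sets, with a density $\Theta$ that is locally bounded above and below (compare \cite{DKT}). Define
\[
G_s(x)=s^{-m}e^{-\pi|x|^2/s^2},\qquad u(x,s)=\int_{B(0,3)}G_s(x-y)\,d\mu(y).
\]
The restriction of $G_s$ to $\RR^m$ is denoted by $P_s$; it has integral $1$. The restriction of $\mu$ to $B(0,3)$ gives mass at most $Cr^m$ to every ball of radius $r$. Integrating in the radius, we obtain for all $j,k\ge0$ and $s>0$
\begin{align}
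|D_x^k(s\partial_s)^ju(x,s)|&\lesssim s^{-k} &&(x\in\RR^n),\label{eq:usmooth}\\
|(s\partial_s)^j(u(y,s)-\Theta(y))|&\lesssim s^\alpha &&(y\in\Sigma\cap B(0,2)).\label{eq:uconst}
\end{align}
In particular $\Theta$ is continuous. The next statement combines the results of \cite{KT} on pseudo-tangent measures with the classification in \cite{KP}.

\begin{theorem}[\cite{KT,KP}]\label{thm:KT}
Let $x_i\in\Sigma$, $x_i\to x$ and $r_i\to0$. Along a subsequence, $\Sigma_{x_i,r_i}$ converges to a hyperplane or KP cone $M\ni0$, and the measures $r_i^{-m}\mu(x_i+r_i\,\cdot\,)$ converge weakly to $\Theta(x)\cH^m|_M$.
\end{theorem}

We next show that $S$ converges together with $\Sigma$. One half of the proof is the propagation of flatness used in \cite{Lew,BL}. The other half is a persistence argument of the kind used for minimal cones in \cite{DDT}.

\begin{lemma}\label{lem:S}
The set $S$ is closed. If $x_i\in\Sigma$ is bounded, $r_i\to0$ and $\Sigma_{x_i,r_i}\to M$, then $S_{x_i,r_i}$ converges to the spine of $M$.
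\end{lemma}

\begin{proof}
The hyperplanes and KP cones containing $0$ form a compact family. The distance $\delta(M)\in[0,\infty]$ from $0$ to the spine of $M$ is continuous on it. Fix a metric for convergence of closed sets, and let $\delta(x,r)$ be the value of $\delta$ on a member of the family nearest to $\Sigma_{x,r}$. If $\Sigma_{x_i,r_i}\to M$ and $t_i\to t>0$, then $\delta(x_i,t_ir_i)\to\delta(M)/t$. Arguing by contradiction with Theorem~\ref{thm:KT}, we get the following for all small $r$, uniformly for $x$ in a bounded part of $\Sigma$.
\begin{enumerate}
\item[(i)] If $\delta(x,r)\ge1$, then $\delta(x,r')\ge1$ for $r/4\le r'\le r/2$.
\item[(ii)] If $\delta(x,r)\le\frac12$, then $\delta(y,r/2)\le\frac12$ for some $y\in\Sigma\cap B(x,r)$.
\end{enumerate}
For (ii), one takes $y$ near a point of the limiting spine.

In case (i), iteration gives $\delta(x,r')\ge1$ for all $r'\le r/2$. Every blow-up $M$ at $x$ then has $\delta(M)/t\ge1$ for all $t>0$, so $x$ is flat. In case (ii), iteration gives points converging to some $a\in B(x,2r)$. This point has a blow-up with $\delta\le\frac52$, so $a\in S$.

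Now let $\Sigma_{x_i,r_i}\to M$. Suppose that $a_i\in S$ and $(a_i-x_i)/r_i\to z$. For each $t>0$ we have $\delta(a_i,tr_i)<1$ for large $i$, so $\delta(M-z)\le t$. Hence $z$ is on the spine. Conversely, let $z$ be on the spine and choose $y_i\in\Sigma$ with $(y_i-x_i)/r_i\to z$. For each $t>0$ we have $\delta(y_i,tr_i)\to0$, so $B(y_i,2tr_i)$ meets $S$ for large $i$. This proves the convergence.

Finally, if $a_i\in S$ tends to $x$, choose $r_i\to0$ with $|a_i-x|/r_i\to0$. The resulting blow-up at $x$ has $0$ on its spine, so $x\in S$.
\end{proof}

\section{The Support near Its Nonflat Points}

In this section $0\in S$, so $n\ge4$. We fix a noninteger $\gamma$ with $0<\gamma<\alpha$.

\subsection{The tangent cones}

For $a\in S\cap B(0,1)$ and $R\le1$, put $W_{a,R}(x)=(s\partial_su)(a+Rx,R)$. These functions extend to entire functions on $\mathbb C^n$ that are locally bounded, uniformly in $a$ and $R$. By \eqref{eq:uconst},
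\begin{equation}\label{eq:W}
|W_{a,R}|\lesssim R^\alpha\quad\text{on }\Sigma_{a,R}\cap B(0,1).
\end{equation}
By Lemma~\ref{lem:S}, as $R\to0$ the set $\Sigma_{a,R}$ is close to a rotation of $\cC$, uniformly in $a$.

The measure $e^{-\pi|y|^2}\cH^m|_\cC$ has mass $1$. Its second moments are $\frac1{4\pi}$ in $y_1,y_2,y_3$, then $\frac3{4\pi}$ in $y_4$, and $\frac1{2\pi}$ in the other variables. Expanding $e^{2\pi x\cdot y}$ gives
\[
\int_\cC G_s(x-y)\,d\cH^m(y)=1-\frac{\pi p(x)}{2s^2}+O(|x/s|^4).
\]
So if $a_i\to a$, $R_i\to0$ and $\Sigma_{a_i,R_i}\to\cC$, then locally uniformly on $\mathbb C^n$
\begin{equation}\label{eq:Wlimit}
W_{a_i,R_i}\to\Theta(a)W,\qquad\text{where }W(x)=\pi p(x)+O(|x|^4).
\end{equation}
The same holds for rotations of $\cC$. The next lemma is a version, uniform in $a$, of an argument in \cite[Section 4]{Lew}.

\begin{lemma}\label{lem:tangent}
For each $a\in S\cap B(0,1)$ there is a rotation $\cC_a$ of $\cC$ such that $\Sigma_{a_i,r_i}\to\cC_a$ whenever $a_i\in S\cap B(0,1)$, $a_i\to a$ and $r_i\to0$.
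\end{lemma}

\begin{proof}
Let $q$ be the Taylor polynomial of degree $2$ of $W_{a,R}$ at $0$. Put $t=R^{\alpha/3}$ and $r=tR$. By \eqref{eq:W}, $t^{-2}q(tx)$ is $O(t)$ on $\Sigma_{a,r}\cap B(0,1)$. By \eqref{eq:Wlimit}, its norm is bounded below when $R$ is small. Dividing by the norm, we get a polynomial $q_{a,r}$ of norm $1$, continuous in $a$, with
\[
|q_{a,r}|\lesssim r^{\alpha/(3+\alpha)}\quad\text{on }\Sigma_{a,r}\cap B(0,1).
\]
For $r/2\le r'\le r$, apply Lemma~\ref{lem:norm}(2), after a rotation, to $q_{a,r'}$ and the normalization of $q_{a,r}(r'x/r)$. It shows that the lines spanned by the homogeneous quadratic parts of $q_{a,r}$ and $q_{a,r'}$ are $O(r^{\alpha/(3+\alpha)})$ apart. These lines therefore converge as $r\to0$, uniformly in $a$, and the limit is continuous in $a$. By the last assertion of Lemma~\ref{lem:norm}, any limit of $\Sigma_{a_i,r_i}$ is the zero set of the limiting quadratic form at $a$.
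\end{proof}

From now on we choose coordinates in which $\cC_0=\cC$.

\subsection{An approximate defining function}

\begin{lemma}\label{lem:F}
There is $F\in C^{2+\gamma}(\RR^n)$ with $F=p/2+o(|x|^2)$ such that, near $0$, both $F$ and $\nabla F$ vanish on $S$, and $|F|\lesssim d^{2+\gamma}$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $a\in S$ be near $0$ and let $R$ be small. By Lemma~\ref{lem:tangent} and \eqref{eq:Wlimit}, $W_{a,R}$ is close to $\Theta(0)W$, which has a double zero at $0$ on the $x_4$-axis. By Rouch\'e's theorem there are fixed $0<\delta'<\delta<1$ with the following property. For complex $|\hat x|\le\delta'$, the function $x_4\mapsto W_{a,R}(x)$ has exactly two zeros in $|x_4|<\delta$, and its modulus is bounded below on $|x_4|=\delta$. Thus we have the Weierstrass factorization
\[
W_{a,R}(x)=V(x)\bigl(x_4^2+b(\hat x)x_4+c(\hat x)\bigr).
\]
Here $b,c$ are bounded, holomorphic and real at real points, and $|V|\gtrsim1$ by the minimum principle in $x_4$. By \eqref{eq:W}, the second factor is $O(R^\alpha)$ on $\Sigma_{a,R}\cap B(0,\delta'/2)$.

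Given a small $r$, take $R=r^{(2+\gamma)/(2+\alpha)}$. Replace $b,c$ by their Taylor polynomials of degree $N-1$, undo the scaling, and multiply by $R^2$. If $N$ is fixed large enough, we get $Q_{a,r}\in x_4^2+\cT_N$ with
\[
|Q_{a,r}|\lesssim R^{2+\alpha}+R^2(r/R)^N\lesssim r^{2+\gamma}\quad\text{on }\Sigma\cap B(a,r).
\]
This holds for $r\le r_1$, and the coefficients of $Q_{a,r_1}$ are bounded uniformly in $a$.

The difference $Q_{a,r}-Q_{a,r/2}$ belongs to $\cT_N$. By Lemmas~\ref{lem:tangent} and \ref{lem:norm}(1), its derivatives of order $k$ at $a$ are $O(r^{2+\gamma-k})$. Sum over $r=2^{-j}r_1$. For $k<2+\gamma$, the derivatives $D^kQ_{a,r}(a)$ converge with error $O(r^{2+\gamma-k})$. For $k>2+\gamma$, they are $O(r^{2+\gamma-k})$. The limits therefore define $Q_a\in x_4^2+\cT_N$, of degree less than $2+\gamma$ and with bounded coefficients, such that
\begin{equation}\label{eq:Qa}
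|Q_a(y)|\lesssim|y-a|^{2+\gamma}\qquad(y\in\Sigma\cap B(a,r_1)).
\end{equation}
Blowing up \eqref{eq:Qa} shows that $Q_a(a)=0$ and $\nabla Q_a(a)=0$, and that the quadratic part of $Q_a$ at $a$ vanishes on $\cC_a$. For $a=0$ this part must be $-p$.

For $a,a'\in S$ near $0$, \eqref{eq:Qa} and Lemma~\ref{lem:norm}(1) give $|Q_a-Q_{a'}|\lesssim|a-a'|^{2+\gamma}$ on $B(a,|a-a'|)$. By Whitney's theorem, there is $F\in C^{2+\gamma}$ whose Taylor polynomial at each $a\in S$ near $0$ is $-Q_a/2$. The bound on $\Sigma$ follows from \eqref{eq:Qa}, with $a$ a point of $S$ nearest to $y$.
\end{proof}

\subsection{Straightening the set of nonflat points}

\begin{proposition}\label{prop:H}
There is a $C^{1+\gamma}$ diffeomorphism $H$ between neighborhoods of $0$, with $H(0)=0$ and $DH(0)=\Id$, such that near $0$ we have $H(S)=\Lambda$ and $|p\circ H|\lesssim d^{2+\gamma}$ on $\Sigma$.
\end{proposition}

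\begin{proof}
Let $\mathbf E=\operatorname{diag}(1,1,1,-1)$ and
\[
Z(x)=\bigl(\mathbf E(\partial_1F,\dots,\partial_4F),x_5,\dots,x_n\bigr).
\]
Since $DZ(0)=\Id$, this is a local $C^{1+\gamma}$ diffeomorphism, and $Z(S)\subset\Lambda$. By Lemma~\ref{lem:S}, each blow-up of $Z(S)$ at one of its points is a linear subspace of $\Lambda$ of dimension $n-4$, and so equals $\Lambda$. Lemma~\ref{lem:holes} gives $Z(S)=\Lambda$ near $0$.

We now follow the usual proof of the Morse lemma. Write $Z^{-1}(z,y)=(X(z,y),y)$ with $z\in\RR^4$, and put $\widetilde F=F\circ Z^{-1}$. Then $\widetilde F(0,y)=0$ and $\nabla_z\widetilde F=(D_zX)^T\mathbf Ez$. Hence $2\widetilde F=\langle\mathbf Bz,z\rangle$, where $\mathbf B$ is the symmetric part of
\[
2\int_0^1t\,\mathbf E\,D_zX(tz,y)\,dt.
\]
We have $\mathbf B\in C^\gamma$ and $\mathbf B(0)=\mathbf E$. The matrix $\mathbf A=(\mathbf{EB})^{1/2}$, defined by the power series about the identity, is of class $C^\gamma$ and satisfies $\mathbf A^T\mathbf{EA}=\mathbf B$. So $2\widetilde F=p(\mathbf Az)$.

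Let $\widetilde{\mathbf A}\in C^\gamma$ be the Whitney extension of the jet of $\mathbf A$ along $\Lambda$. It is smooth off $\Lambda$, and
\[
|\widetilde{\mathbf A}-\mathbf A|\lesssim|z|^\gamma,\qquad|D^j\widetilde{\mathbf A}|\lesssim|z|^{\gamma-j}\quad(j>\gamma).
\]
With $k=\lfloor\gamma\rfloor$, the functions $z_iD^{k+1}\widetilde{\mathbf A}$ are $O(|z|^{\gamma-k})$ and have gradient $O(|z|^{\gamma-k-1})$, so they lie in $C^{\gamma-k}$. It follows that $(z,y)\mapsto(\widetilde{\mathbf A}z,y)$ is of class $C^{1+\gamma}$. This map fixes $\Lambda$ and has differential $\Id$ at $0$. Let $H$ be its composition with $Z$. Then $p\circ H=2F+O(d^{2+\gamma})$, and Lemma~\ref{lem:F} finishes the proof.
\end{proof}

Since the origin was an arbitrary point of $S$, Theorem~\ref{thm:S} follows from Lemma~\ref{lem:S} and Proposition~\ref{prop:H}.

\section{Polynomial Approximation Away from the Nonflat Points}

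Here $0$ is any point of $\Sigma$. Assume that $\beta=\alpha/2$ is not an integer, put $J=\lfloor\beta\rfloor+2$, and fix $0<\kappa<1/(2J)$. Note that $J-1<1+\beta<J$ and $\kappa\alpha<1$. Let $A=(A_k)_{k\ge0}$ be a sequence of positive constants.

\begin{definition}
Let $x\in\Sigma\cap B(0,1)$, $r>0$ and $0<\ve<1$, and suppose that $\rho=\ve^{-\kappa}r\le d(x)$. An \emph{$(A,r,\ve)$-chart at $x$} is a smooth map $\Psi=(\Psi',\Psi_n):B(x,\rho)\to\RR^m\times\RR$ with $\Psi'(x)=0$ and
\begin{gather}
|D\Psi(x)^{-1}|\le A_0,\qquad|D^k\Psi|\le A_k\rho^{1-k}\quad(k\ge1),\label{eq:chart}\\
|\Psi_n(y)|\le\ve r\bigl(1+|y-x|/r\bigr)^J\qquad(y\in\Sigma\cap B(x,\rho)).\label{eq:height}
\end{gather}
\end{definition}

Thus $\Sigma$ has relative height $\ve$ at scale $r$ over a surface that is smooth at the larger scale $\rho$. The curvature of that surface at scale $r$ may be much larger than $\ve$. This will be the case near $S$.

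\subsection{The limit of the normalized heights}

\begin{lemma}\label{lem:analytic}
Let $\Psi^i$ be $(A,r_i,\ve_i)$-charts at $x_i$, with $\ve_i\to0$ and $r_i^\beta/\ve_i\to0$. Then there is a real-analytic $f:\RR^m\to\RR$ such that, along a subsequence,
\[
\sup_{y\in\Sigma\cap B(x_i,r_i)}\left|\frac{\Psi^i_n(y)}{\ve_ir_i}-f\Bigl(\frac{(\Psi^i)'(y)}{r_i}\Bigr)\right|\to0.
\]
\end{lemma}

\begin{proof}
We drop the index $i$ and pass to subsequences freely. Note that $\rho\to0$. Let $\Theta_*=\lim\Theta(x_i)>0$. Move $x$ to $0$ and dilate by $1/r$. We replace $\mu$ by $r^{-m}\mu(x+r\,\cdot\,)$ and $\Psi$ by $\Psi(x+r\,\cdot\,)/r$, and we rescale $u$ accordingly. Put
\[
L=\ve^{-\kappa},\qquad R=L^{1/2}.
\]
Estimate \eqref{eq:usmooth} is unchanged. Since $r^\alpha=o(\ve^2)$, estimate \eqref{eq:uconst} becomes
\begin{equation}\label{eq:small}
|(s\partial_s)^j(u(y,s)-\Theta(y))|\le o(\ve^2)\,s^\alpha\qquad(y\in\Sigma\cap B(0,L)).
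\end{equation}

\smallskip\noindent\emph{Step 1: Coordinates and the limit set.}
Subtracting a constant of size at most $\ve$, we may assume that $\Psi_n(0)=0$. After a rotation, $\nabla\Psi_n(0)$ is parallel to $e_n$. In $B(0,cL)$, for a small fixed $c$, the set $\{\Psi_n=0\}$ is the graph of a function $g$. After a cutoff at scale $L$, the function $g$ is defined on $\RR^m$ and satisfies
\[
g(0)=0,\qquad\nabla g(0)=0,\qquad|D^kg|\lesssim L^{1-k}\quad(k\ge1).
\]
Put $X(v)=(v,g(v))$, and write each $y\in\Sigma\cap B(0,R)$ as
\[
y=X(v)+\ve\zeta e_n.
\]
Then $\Psi_n(y)=(\partial_n\Psi_n(0)+o(1))\ve\zeta$. So \eqref{eq:height} gives $|y_n|\lesssim1$ and $|\zeta|\lesssim(1+|v|)^J$. For bounded $y$, the vector $\Psi'(y)$ differs by $o(1)$ from a fixed invertible linear function of $v$. Let $\Gamma\subset\RR^m\times\RR$ be the limit of the sets of pairs $(v,\zeta)$. It suffices to show that $\Gamma$ is the graph of a real-analytic function.

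The set $S$ is at distance at least $L$ from $0$. By Theorem~\ref{thm:KT} and Lemma~\ref{lem:S}, $\Sigma$ is $o(1)$-close to a hyperplane in every ball of radius at most $10R$ centered on $\Sigma\cap B(0,10R)$. In $B(0,10R)$ we may take this hyperplane to be $\{y_n=0\}$. Lemma~\ref{lem:reif} now has two consequences.

First, each $w$ with $|w|\le R/2$ equals $y_w'$ for some $y_w\in\Sigma\cap B(0,R)$. Second, two bounded points of $\Sigma$ at distance $o(1)$ are joined in $\Sigma$ by a path of diameter $o(1)$, along which $\zeta$ takes all intermediate values. Hence \emph{every vertical line meets $\Gamma$ in a nonempty interval}.

Let $\mu'$ be the restriction of $\mu$ to $B(0,R)$, and let $u'$ be its Gaussian average. For $|x|\le2R/3$ and $s\lesssim1$, the difference $u-u'$ and its derivatives are $O(\ve^3)$. Let $\sigma$ be the image of $\mu'$ under $y\mapsto v$. It gives bounded mass to unit balls, and $\sigma\rightharpoonup\Theta_*\,dv$ by Theorem~\ref{thm:KT}. The images of $\zeta\mu'$ converge weakly to $\Theta_*\bar f\,dv$ for some function with $|\bar f|\lesssim(1+|v|)^J$. Both limits may be tested against Schwartz functions.

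\smallskip\noindent\emph{Step 2: The measure $\sigma$ is weakly close to a smooth one.}
Let $\cA=(1+|\nabla g|^2)^{1/2}$ and $b(w)=u(X(w),L)\cA(w)$. By \eqref{eq:usmooth}, $|D^kb|\lesssim L^{-k}$ for all $k\ge0$. We claim that for Schwartz functions $F$
\begin{equation}\label{eq:sigma}
\Bigl|\int F\,d\sigma-\int Fb\,dv\Bigr|\lesssim\ve^{1-\kappa/2}\,[F],
\end{equation}
where $[F]$ is a fixed Schwartz norm of high order.

Define $T_tF(y)=\int F(w)G_t(X(w)-y)\cA(w)\,dw$. The substitution $w=v+t\eta$ gives
\[
T_tF(X(v))=\int(F\cA)(v+t\eta)\exp\Bigl(-\pi|\eta|^2-\pi\Bigl(\int_0^1\nabla g(v+\theta t\eta)\cdot\eta\,d\theta\Bigr)^2\Bigr)d\eta.
\]
This is a smooth function of $t\in[0,1]$, its value at $t=0$ is $F(v)$, and its $t$-derivatives decay rapidly in $v$. Also, $|\partial_{y_n}T_tF(y)|$ is at most $t^{-1}[F]$ times any prescribed negative power of $1+|y'|$, up to a constant.

Put $\tau=\ve^{\kappa/2}$ and fix an integer $N\ge2/\kappa$. Choose $c_1,\dots,c_N$ with $\sum c_j=1$ and $\sum c_jj^k=0$ for $0<k<N$. By Taylor's formula in $t$, for $y\in\Sigma\cap B(0,R)$,
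\[
F(v)=\sum_jc_jT_{j\tau}F(y)+O\bigl((\tau^N+\ve/\tau)[F](1+|v|)^{-m-1}\bigr).
\]
Integrating against $\mu'$ and using Fubini's theorem, we get
\[
\int F\,d\sigma=\sum_jc_j\int F(w)\,u'(X(w),j\tau)\,\cA(w)\,dw+O\bigl((\ve/\tau)[F]\bigr).
\]
To obtain \eqref{eq:sigma}, it remains to check that
\[
|u'(X(w),j\tau)-u(X(w),L)|\lesssim(\ve/\tau)(1+|w|)^{J+2/\kappa}.
\]
For $|w|\ge R/2$ this holds because the left side is bounded. For $|w|\le R/2$, replace $u'$ by $u$ and move $X(w)$ to $y_w$ in both terms. By \eqref{eq:usmooth}, this costs $O((\ve/\tau)(1+|w|)^J)$. By \eqref{eq:small}, the remaining difference is $o(\ve^2)L^\alpha=O(\ve)$.

\smallskip\noindent\emph{Step 3: Expansion in the vertical variable.}
Fix an integer $K>1/\kappa$ and put
\[
\cL\phi=s^K\partial_s^{K+1}(s\phi).
\]
This operator is a polynomial in $s\partial_s$ and annihilates constants. Define
\[
u_j(w,s)=\cL\,\partial_n^ju'(X(w),s),\qquad j=0,1,2.
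\]
All estimates below are locally uniform in $(w,s)\in\RR^m\times(0,\infty)$. If $X(w)+\ve ze_n\in\Sigma\cap B(0,R)$, then \eqref{eq:small}, \eqref{eq:usmooth} and Taylor's formula give
\begin{equation}\label{eq:expand}
u_0+\ve z\,u_1+\tfrac12\ve^2z^2u_2=o(\ve^2).
\end{equation}
Since $\partial_n^2G_s=-2\pi s^{-2}P_s$ on $\RR^m$, we have
\begin{equation}\label{eq:u2}
u_2\to-2\pi\Theta_*\,\cL(s^{-2}).
\end{equation}

To treat $u_1$, put $F_{w,s}(v)=(\partial_nG_s)(X(w)-X(v))$. Expanding the kernel to first order in $\ve\zeta$ gives
\[
u_1=\int\cL F_{w,s}\,d\sigma+2\pi\Theta_*\ve\,\cL\bigl(s^{-2}P_s*\bar f(w)\bigr)+o(\ve).
\]
We claim that the first term is $o(\ve)$. The function $F_{w,s}$ contains the factor $g(w)-g(v)$. This factor and its $v$-derivatives are $O(L^{-1}(1+|v|)^2)$, so $[\cL F_{w,s}]\lesssim\ve^\kappa$. By \eqref{eq:sigma}, we may replace $d\sigma$ by $b\,dv$ with an error $O(\ve^{1+\kappa/2})$. Next,
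\[
s\int F_{w,s}\,b\,dv=-2\pi\int\psi\,e^{-\pi|\eta|^2-\pi\psi^2}\,b(w+s\eta)\,d\eta,\qquad\psi=-\int_0^1\nabla g(w+\theta s\eta)\cdot\eta\,d\theta.
\]
Each $s$-derivative of the right side gains a factor $L^{-1}$. Hence $\cL\int F_{w,s}b\,dv=O(L^{-K-1})=o(\ve)$. This proves the claim, and so
\begin{equation}\label{eq:u1}
u_1/\ve\to2\pi\Theta_*\,\cL\bigl(s^{-2}P_s*\bar f\bigr).
\end{equation}

\smallskip\noindent\emph{Step 4: The term $u_0$.}
Apply \eqref{eq:expand} at the points $y_w$. With \eqref{eq:u2} and \eqref{eq:u1}, it shows that $u_0/\ve^2$ is locally bounded. We have
\[
u'(X(w),s)=\int P_s(w-v)\exp\bigl(-\pi(g(w)-y_n)^2/s^2\bigr)\,d\mu'(y),
\]
and $|g(w)-y_n|\lesssim\ve^\kappa(1+|v|)^J$. Fix an integer $N_1\ge3/\kappa$. Replace the exponential function, and then $g(w)$, by their Taylor polynomials of degree $N_1$ at $0$. The error is $O(\ve^3)$, also after $\cL$ is applied.

In the variable $t=s^2/4\pi$, the kernel $P_s$ is the heat kernel, and $s\partial_s=2t\partial_t$. Therefore $s^{2N_1}u_0=U+O(\ve^3)$, where $U$ is a sum of terms of the form
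\[
(\text{a monomial in }w,t)\times\partial_t^j(\text{a solution of the heat equation}).
\]
The degrees of the monomials are bounded independently of $i$. By Lemma~\ref{lem:heat}, $(\partial_t-\Delta)^{N_2}U=0$ for a fixed $N_2$. The functions $U/\ve^2$ are locally bounded. By the same lemma, $u_0/\ve^2$ converges along a subsequence to a smooth function which, together with its $s$-derivative, is real-analytic in $w$.

\smallskip\noindent\emph{Step 5: The limiting equation.}
Divide \eqref{eq:expand} by $\ve^2$ and pass to the limit. Since $\cL(s^{-2})=(-1)^{K+1}(K+1)!\,s^{-2}$, we find that
\begin{equation}\label{eq:quad}
z^2-2z\,h(w,s)+k(w,s)=0\qquad\text{for all }(w,z)\in\Gamma\text{ and }s>0.
\end{equation}
Here $k$ and $\partial_sk$ are real-analytic in $w$. With $\phi(w,s)=P_s*\bar f(w)$, Leibniz's rule gives
\[
h=\frac{\cL(s^{-2}\phi)}{\cL(s^{-2})}=\sum_{j=0}^{K+1}\frac{(-s)^j}{j!}\,\partial_s^j\phi,\qquad
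\partial_sh=\frac{(-s)^{K+1}}{(K+1)!}\,\partial_s^{K+2}\phi.
\]
These two functions are also real-analytic in $w$.

By \eqref{eq:quad}, a vertical line meets $\Gamma$ in at most two points. By Step 1, it meets $\Gamma$ in exactly one. So $\Gamma$ is the graph of a function $f$, which is continuous because $\Gamma$ is closed and $f$ is locally bounded. It follows that $\bar f=f$ almost everywhere.

If $\partial_sh$ vanishes identically, then $\phi$ is a polynomial in $s$ of degree at most $K+1$. In that case $h(w,s)=\phi(w,0+)=f(w)$, and $f$ is analytic.

Otherwise, fix $s$ such that $q=2\partial_sh(\cdot,s)$ is not identically zero, and put $q_1=\partial_sk(\cdot,s)$. Differentiating \eqref{eq:quad} in $s$ gives $qf=q_1$, and hence
\[
q_1^2-2h\,q_1q+k\,q^2=0.
\]
The germs of real-analytic functions at a point form a unique factorization domain, which is integrally closed. So $q$ divides $q_1$ near every point. The analytic function $q_1/q$ agrees with $f$ on the dense set $\{q\ne0\}$, and therefore everywhere.
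\end{proof}

\subsection{Iteration}

\begin{lemma}\label{lem:step}
Given $A$, there are $\ve_1>0$ and $C_1$ with the following property. Let $\Psi$ be an $(A,r,\ve)$-chart at $x$, with $\ve\le\ve_1$ and $r^\beta\le\ve_1\ve$. Then there are $\theta\in[1/C_1,1/2]$ and a polynomial $\ell$ of degree less than $J$, with coefficients bounded by $C_1$, such that
\[
\bigl|\Psi_n(y)-\ve r\,\ell(\Psi'(y)/r)\bigr|\le\theta^{1+\beta}\ve r\Bigl(1+\frac{|y-x|}{\theta r}\Bigr)^J\qquad(y\in\Sigma\cap B(x,\rho)).
\]
\end{lemma}

\begin{proof}
If not, take counterexamples for $\ve_1=1/i$ and $C_1=i$. Let $f$ be given by Lemma~\ref{lem:analytic}, and let $\ell$ be its Taylor polynomial of degree $J-1$ at $0$. Put $t=|y-x|/r$. For a constant $C_f$ independent of $i$, the left side is at most $\ve r(C_ft^J+o(1))$. This follows from Lemma~\ref{lem:analytic} when $t\le1$, and from \eqref{eq:height} when $t\ge1$. The right side is at least $\ve r(\theta^{1+\beta-J}t^J+\theta^{1+\beta})$. Since $J>1+\beta$, we can fix $\theta\le1/2$ with $\theta^{1+\beta-J}\ge C_f$. This is a contradiction for large $i$.
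\end{proof}

\begin{proposition}\label{prop:poly}
Given $A$, there are $\ve_0>0$ and $C$ with the following property. Let $\Psi$ be an $(A,r,\ve)$-chart at $x$, with $\ve\le\ve_0$ and $r^\beta\le\ve_0\ve$. Then there is a polynomial $\lambda$ of degree less than $1+\beta$ such that $|D^k\lambda(0)|\le C\ve r^{1-k}$ for all $k$, and
\[
|\Psi_n(y)-\lambda(\Psi'(y))|\le C\ve r^{-\beta}|y-x|^{1+\beta}\qquad(y\in\Sigma\cap B(x,r)).
\]
\end{proposition}

\begin{proof}
By the chain rule, there are $\delta>0$ and a sequence $A'$, depending only on $A$, with the following property. If $\lambda$ has degree less than $J$ and $|D^k\lambda(0)|\le\delta\rho^{1-k}$ for all $k$, then $(\Psi',\Psi_n-\lambda\circ\Psi')$ satisfies \eqref{eq:chart} with $A'$ in place of $A$. Let $\ve_1,C_1$ be the constants of Lemma~\ref{lem:step} for $A'$.

Start from radius $r$, height $\ve$ and the polynomial $0$, and apply that lemma repeatedly. We obtain radii $r^{(0)}=r$ and $r^{(j+1)}=\theta_jr^{(j)}$, heights $\ve^{(j)}=\ve(r^{(j)}/r)^\beta$, and polynomials
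\[
\lambda_j=\sum_{i<j}\ve^{(i)}r^{(i)}\ell_i(\,\cdot\,/r^{(i)}).
\]
To continue at stage $j$, we must check that $(\Psi',\Psi_n-\lambda_j\circ\Psi')$ is an $(A',r^{(j)},\ve^{(j)})$-chart. The height bound is the conclusion of the previous stage. The radii $(\ve^{(j)})^{-\kappa}r^{(j)}$ decrease, because $\kappa\beta<1$. For $k\le J-1<1+\beta$, summing a geometric series gives
\[
|D^k\lambda_j(0)|\lesssim C_1\ve r^{1-k}\le C_1\ve^{1/2}\rho^{1-k}.
\]
This is at most $\delta\rho^{1-k}$ if $\ve_0\le\ve_1$ is small enough. The ratio $(r^{(j)})^\beta/\ve^{(j)}$ does not depend on $j$, so the iteration never stops.

The $\lambda_j$ converge to a polynomial $\lambda$, with $|D^k(\lambda-\lambda_j)(0)|\lesssim\ve r^{-\beta}(r^{(j)})^{1+\beta-k}$. Given $y\ne x$, apply this estimate and the $j$-th height bound, where $r^{(j+1)}<|y-x|\le r^{(j)}$. For $y=x$, let $j\to\infty$.
\end{proof}

\section{Parametrization}

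We now prove Theorem~\ref{thm:main} at $x=0$, with $\beta=\alpha/2$. Uniqueness of the blow-up follows from the existence of $\varphi$.

\subsection{Flat points}

Suppose that $0$ is flat, so that $d(0)>0$. Take $A_k=1$ for all $k$ and $\ve=\ve_0$. Choose $\rho\le d(0)/2$ small and put $r=\ve^\kappa\rho$. We may arrange that $r^\beta\le\ve_0\ve$ and, in suitable coordinates, that $|y_n|\le\ve r$ on $\Sigma\cap B(0,2\rho)$.

For each $x\in\Sigma\cap B(0,\rho)$, the map $\Psi(y)=(y'-x',y_n)$ is then an $(A,r,\ve)$-chart at $x$. By Proposition~\ref{prop:poly} and Lemma~\ref{lem:graph}, $\Sigma$ is a $C^{1+\beta}$ graph near $0$. Write it as the graph of a function $\phi$ over its tangent plane at $0$, and set $\varphi(y)=y+\phi(y')e_n$ in the corresponding coordinates.

\subsection{Nonflat points}

Suppose that $0\in S$. Fix a noninteger $\gamma\in(\beta,\alpha)$, and take $\kappa$ in Section 5 so small that
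\begin{equation}\label{eq:kappa}
(1-\kappa\beta)(1+\gamma)>1+\beta.
\end{equation}
Let $H$ be given by Proposition~\ref{prop:H}. All the sets below are considered near $0$. Put
\[
\Sigma_\pm=\{y\in\Sigma:\pm H_4(y)\ge0\},\qquad h_\pm(y)=y_4\mp|\xi(y)|.
\]
Since $p=-h_+h_-$, Proposition~\ref{prop:H} gives
\begin{equation}\label{eq:sheet}
|h_\pm\circ H|\lesssim d^{1+\gamma}\quad\text{and}\quad|\xi\circ H|\approx d\qquad\text{on }\Sigma_\pm.
\end{equation}

\begin{lemma}\label{lem:sheets}
For each $x\in\Sigma_\pm$ near $0$ there is a polynomial $\lambda_x$ of degree less than $1+\beta$, with uniformly bounded coefficients, such that
\begin{equation}\label{eq:jet}
\bigl|h_\pm(H(y))-\lambda_x(\hat H(y)-\hat H(x))\bigr|\lesssim|y-x|^{1+\beta}\qquad(y\in\Sigma_\pm\text{ near }0).
\end{equation}
If $x\in S$, we may take $\lambda_x=0$.
\end{lemma}

\begin{proof}
The case $x\in S$ follows from \eqref{eq:sheet}. Otherwise put $d=d(x)$. Let $H_x$ be the Taylor polynomial of $H$ at $x$ of degree $\lfloor1+\gamma\rfloor$, and define
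\[
\Psi(y)=\bigl(\hat H_x(y)-\hat H(x),\ h_\pm(H_x(y))\bigr).
\]
For a small fixed $c$, we have $|\xi\circ H_x|\approx d$ on $B(x,cd)$, and $\Sigma$ coincides with $\Sigma_\pm$ there. So on this ball $|D^k\Psi|\le A_kd^{1-k}$, and $|D\Psi(x)^{-1}|\le A_0$, with $A$ independent of $x$. By \eqref{eq:sheet}, $|\Psi_n|\le C_2d^{1+\gamma}$ on $\Sigma\cap B(x,cd)$.

Let $\ve_0$ be the constant of Proposition~\ref{prop:poly} for this $A$, and choose
\[
r=d^{(1+\gamma)/(1+\beta)},\qquad\ve=\max(C_2,1/\ve_0)\,r^\beta.
\]
Then $\ve r\ge C_2d^{1+\gamma}$ and $r^\beta\le\ve_0\ve$. If $x$ is near $0$, then $\ve\le\ve_0$, and $\ve^{-\kappa}r\le cd$ by \eqref{eq:kappa}. So $\Psi$ is an $(A,r,\ve)$-chart at $x$.

Proposition~\ref{prop:poly} gives a polynomial $\lambda_x$ with $|D^k\lambda_x(0)|\lesssim r^{1+\beta-k}$. Since $|H(y)-H_x(y)|\lesssim|y-x|^{1+\gamma}$, it also gives \eqref{eq:jet} for $|y-x|\le r$.

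For $|y-x|\ge r$, each of the two terms in \eqref{eq:jet} is $O(|y-x|^{1+\beta})$. For the first term this follows from \eqref{eq:sheet} and $d^{1+\gamma}=r^{1+\beta}$. For the second it follows from the bounds on the coefficients.
\end{proof}

Let $E_\pm$ be the image of $\Sigma_\pm$ under the bi-Lipschitz map $y\mapsto(\hat H(y),h_\pm(H(y)))$. By Lemma~\ref{lem:sheets}, it satisfies condition (b) of Lemma~\ref{lem:graph}. We check condition (a).

Near a point of $\Sigma_\pm\setminus S$, the map is a $C^1$ diffeomorphism and $\Sigma_\pm=\Sigma$, so the blow-ups of $E_\pm$ are hyperplanes. If $a\in S$, then $DH(a)\cC_a\subset\cC$ by \eqref{eq:sheet}. Thus $p\circ DH(a)$ is a nonzero multiple of the form defining $\cC_a$, and $DH(a)\cC_a=\cC$. The blow-up of $H(\Sigma_\pm)$ at $H(a)$ is therefore $\{h_\pm=0\}$, and the corresponding blow-up of $E_\pm$ is $\RR^m\times\{0\}$.

Lemma~\ref{lem:graph} now gives functions $\phi_\pm\in C^{1+\beta}$, defined near $0\in\RR^m$, with
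\[
H(\Sigma_\pm)=\{y:\ y_4=\pm|\xi(y)|+\phi_\pm(\hat y)\}.
\]
Their Taylor polynomials vanish at every point with $\xi=0$. Hence $|D^k\phi_\pm|\lesssim|\xi|^{1+\beta-k}$ for $k<1+\beta$.

Choose $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi(0)=1$. Put $\chi_\pm(y)=\chi(h_\pm(y)/|\xi(y)|)$, with the value $0$ where $\xi=0$, and define
\[
\Xi(y)=y+\bigl(\chi_+(y)\phi_+(\hat y)+\chi_-(y)\phi_-(\hat y)\bigr)e_4.
\]
The functions $\chi_\pm$ are smooth off $\Lambda$. On their supports, $|\xi|\approx\dist(\cdot,\Lambda)$ and $|D^k\chi_\pm|\lesssim|\xi|^{-k}$.

By Leibniz's rule, the derivatives of $\chi_\pm\phi_\pm$ of order $k<1+\beta$ are $O(\dist(\cdot,\Lambda)^{1+\beta-k})$. Those of top order also have bounded H\"older seminorm, of exponent $\beta-\lfloor\beta\rfloor$, on each ball $B(y,\frac12\dist(y,\Lambda))$. These two facts show that $\Xi\in C^{1+\beta}$ and $D\Xi(0)=\Id$. By construction, $\Xi(\cC)=H(\Sigma)$ near $0$. The map $\varphi=H^{-1}\circ\Xi$ has all the properties required in Theorem~\ref{thm:main}.\qed

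\section{Optimality of the Exponent}

We prove Theorem~\ref{thm:sharp}. Taking a product with Lebesgue measure preserves the estimate \eqref{eq:goal} below, so we may assume that $n=4$. We bend the generator of one half of $\cC$. The computation rests on Archimedes' formula for spherical caps, as do the examples in \cite{Nim1}.

Let $\beta=\alpha/2\in(0,2)$. Take a function $\psi$ that is supported in $[-1,1]$ and smooth away from $0$, and that near $0$ is given by
\[
\psi(s)=\operatorname{sgn}(s)|s|^\beta\quad(\beta\ne1),\qquad\psi(s)=s\sqrt{\log(1/|s|)}\quad(\beta=1).
\]
For $j\ge1$ put $d_j=4^{-j}$ and $\eta_j=cd_j^4$, with $c$ small. Let $\Gamma(s)=(\varrho(s),t(s))$, $s\ge0$, be the unit speed plane curve that starts at $0$ and has tangent angle
\[
\frac\pi4+\sum_j\eta_j\,\psi(s/d_j-3).
\]
Denote its curvature by $k$. If $\beta<1$, put $w=\varrho$. If $\beta\ge1$, let $w$ solve
\[
w''=-\tfrac14k^2w,\qquad w(0)=0,\qquad w'(0)=1/\sqrt2.
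\]
This makes sense because $\int_0^sk^2\lesssim c^2\min(s,1)^7$. In both cases $w'$ and $\Gamma'$ differ from their initial values by $O(c\min(s,1)^4)$. In particular $w>0$ for $s>0$.

Let $\Sigma$ be the union of $\cC\cap\{x_4\le0\}$ and $\{(\varrho(s)\theta,t(s)):s>0,\ \theta\in\mathbb S^2\}$. Let $\mu=\Theta\,\cH^3|_\Sigma$, where $\Theta=1$ on the first part and $\Theta=w/\varrho$ on the second.

The origin is nonflat. At the points with parameter $s=3d_j$, the support is $C^1$, but it fails to be as smooth as described in the theorem, because $\Gamma$ is a transversal section of it. Also $\Theta=1$ if $\beta<1$. So it remains to prove that, locally uniformly,
\begin{equation}\label{eq:goal}
\mu(B(x,r))=\Theta(x)\,\omega_3r^3\,(1+O(r^\alpha))\qquad(x\in\Sigma,\ r\le1).
\end{equation}

Near $0$, $\mu$ is the image of $(1+O(|y|^4))\cH^3|_\cC$ under a map that moves $y$ by $O(|y|^5)$. This gives \eqref{eq:goal} when $r\ge|x|/100$. For smaller $r$, there is nothing to prove on the lower half. If $x$ is on the upper half and has parameter $s$, Archimedes' formula gives
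\[
\mu(B(x,r))=\frac\pi{\varrho(s)}\int\bigl(r^2-|\Gamma(\sigma)-\Gamma(s)|^2\bigr)_+w(\sigma)\,d\sigma=\frac{2\pi}{\varrho(s)}\int_0^rr'\nu(r')\,dr'.
\]
Here $\nu(r)=\int_{s-h_-}^{s+h_+}w$, where $[s-h_-,s+h_+]$ parametrizes the arc $\Gamma\cap B(\Gamma(s),r)$. We must show that $\nu(r)=2rw(s)(1+O(r^\alpha))$.

The arc meets at most one of the intervals $[2d_j,4d_j]$. If it meets none, it is straight, $w$ is affine on it, and there is no error. Otherwise, dilate by $1/d_j$, divide $w$ by $d_j$, and shift the parameter so that the tangent angle is $\pi/4+\eta\psi(s)$, with $\eta=\eta_j$. Now $w\approx1$ and $|w'|\lesssim1$. Since $\eta_j\le d_j^\alpha$, it suffices to show that
\begin{equation}\label{eq:nu}
\nu(r)=2rw(s)+O(\eta r^{1+2\beta}).
\end{equation}
We use the following elementary formula. An arc of length $h$, whose tangent angle has variance $V$ and oscillation $\delta$, has chord length $h(1-V/2+O(\delta^4))$.

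\smallskip\noindent\emph{Case 1: $\beta<1$, or $\beta>1$ and $r\ge|s|/4$.}
The angle oscillates by $O(\eta r^\beta)$ on the arc, so $h_\pm=r+O(\eta^2r^{1+2\beta})$. On the arc, $w$ is within $O(\eta r^{2\beta})$ of its affine approximation at $s$. This gives \eqref{eq:nu}.

\smallskip\noindent\emph{Case 2: $\beta\ge1$ and $r\le|s|/4$.}
On the arc, the quantities $(k')^2$, $|kk''|$, $|kk'|$, $k^4$ and $|w''''|$ are all $O(\eta^2|s|^{2\beta-4})$. Taylor expansion at $s$ gives
\[
h_\pm=r+\frac{k^2r^3}{24}\pm\frac{kk'r^4}{24}+O(\eta^2r^5|s|^{2\beta-4}),
\]
and hence
\[
\nu(r)=2rw+r^3\Bigl(\frac{k^2w}{12}+\frac{w''}3\Bigr)+O(\eta^2r^5|s|^{2\beta-4}).
\]
The middle term vanishes by the choice of $w$. The error is $O(\eta^2r^{1+2\beta})$ because $\beta<2$.

\smallskip\noindent\emph{Case 3: $\beta=1$ and $r\ge|s|/4$.}
If $r$ is bounded below, \eqref{eq:nu} follows from $\|k\|_{L^2}\lesssim\eta$. For small $r$, put $k_r=\eta\sqrt{\log(1/r)}$. The means of $|k-k_r|$ and $|k^2-k_r^2|$ over the arc are $O(\eta^2/k_r)$ and $O(\eta^2)$, respectively. Therefore
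\[
h_\pm=r+\frac{k_r^2r^3}{24}+O(\eta^2r^3),\qquad w(s+\sigma)=w(s)+w'(s)\sigma-\frac{k_r^2w(s)}8\sigma^2+O(\eta^2r^2).
\]
The terms containing $k_r^2$ cancel in $\nu(r)$, and \eqref{eq:nu} follows. This proves Theorem~\ref{thm:sharp}.\qed

\appendix
\section{Appendix}

\begin{lemma}\label{lem:heat}
Let $\mathcal P_N$ be the space of smooth solutions of $(\partial_t-\Delta)^NU=0$ on $\RR^m\times(0,\infty)$.
\begin{enumerate}
\item[(1)] Differentiation preserves $\mathcal P_N$. Multiplication by $t$ or by a coordinate $w_j$ maps $\mathcal P_N$ into $\mathcal P_{N+1}$.
\item[(2)] Every $U\in\mathcal P_N$ is real-analytic in $w$.
\item[(3)] A locally uniformly bounded sequence in $\mathcal P_N$ has a subsequence that converges in $C^\infty_{\rm loc}$ to an element of $\mathcal P_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The commutators of $\partial_t-\Delta$ with $t$ and with $w_j$ are $1$ and $-2\partial_j$. Both commute with $\partial_t-\Delta$, which gives (1).

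If $U\in\mathcal P_N$, then $V=(\partial_t-\Delta)^{N-1}U$ solves the heat equation, and $U-t^{N-1}V/(N-1)!$ belongs to $\mathcal P_{N-1}$. By induction, $U=\sum_{j<N}t^jU_j$, where each $U_j$ solves the heat equation and so is analytic in $w$. This gives (2).

The operator $(\partial_t-\Delta)^N$ has a fundamental solution that is smooth away from the origin, namely $t^{N-1}/(N-1)!$ times the heat kernel. Solutions that converge as distributions therefore converge in $C^\infty_{\rm loc}$ \cite[Section 4.4]{Hor}. A locally bounded sequence has a weakly convergent subsequence, which gives (3).
\end{proof}

\end{document}
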